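\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.10in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Weighted norms on one-forms and a short proof of the factorial
convergence of Picard iterations for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lyons and Yang \cite{LY} on the
existence, uniqueness and continuity of solutions to rough differential
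equations and the factorial convergence of their Picard iterations. In a
norm depending on a scale $\eps$, the Picard map is a contraction on the
whole time interval with constant proportional to $\eps$, and the factorial
rate follows by optimizing $\eps$. The proof covers every $p\geq 1$, Banach
space-valued solutions, and both the nilpotent Lie group and the Butcher
group.
\end{abstract}

\section{Overview}

When $x$ has finite $p$-variation for some $p<2$, Young's integral
\cite{Young} gives a meaning to the equation
\begin{equation}
dy=f(y)\,dx,\qquad y_0=\xi .  \label{rde}
\end{equation}
For larger $p$, Lyons \cite{Lyons} replaced $x$ by a path $g$ lying above it
in a nilpotent group. He showed that when $f$ is $\Lip(\gamma)$ with
$\gamma>p$, the solution exists, is unique and depends continuously on $g$.
Gubinelli \cite{Gub04,Gub10} turned the equation into a fixed point problem
in a linear space of controlled paths, and extended the theory to the Butcher
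group.

Lyons and Yang \cite{LY} handle both groups at once, by writing the $n$th
Picard iteration as the integral of a time-varying cocyclic one-form
$\beta^n$. Their main result \cite[Theorem 22]{LY} adds to well-posedness a
rate which holds on the entire interval: $\beta^{n+1}-\beta^n$ decays in
operator norm like $C^n/(n/p)!$. In this note we derive that theorem, in the
same generality, from one estimate and Banach's fixed point theorem. There
are two steps.

\subparagraph{One-forms at a given scale}

Seen from a base point, a cocyclic one-form is a polynomial on the group. We
give its part of degree $k$ the weight $\eps^k$. Composition with a Lipschitz
function is then bounded uniformly in $\eps$. Integration against $x$ raises
each degree by one, and so gains a full factor $\eps$. This is Lemma
\ref{gain}. Applied to a difference quotient of $f$, the same lemma controls
the difference of two integrals.

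\subparagraph{Choosing the scale}

Cut $[0,T]$ into $m\approx\eps^{-p}$ pieces on which $g$ has $p$-variation at
most $\eps$, and discount the $j$th piece by $2^{-j}$. The Picard map becomes
a contraction with constant $L\eps$, which gives existence and uniqueness.
Returning to the operator norm costs a factor of order $2^m\eps^{-\gamma}$.
The iterations do not depend on $\eps$, so for the $n$th one we may take
$\eps\approx n^{-1/p}$. Then $2^m(L\eps)^n\approx C^nn^{-n/p}$, which is the
factorial rate.

\subparagraph{Earlier work}

The proof in \cite{LY} extends an argument of Schwartz \cite{Schwartz}. It
bounds the iterations by rescaling and pasting, expands their differences in
a doubly indexed family of iterated integrals, and estimates the associated
one-forms by an induction using the neo-classical inequality. It also relies
on the stability results of \cite{LY14}. The usual proofs by controlled paths
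\cite{Gub04,FH,BG} obtain a geometric rate on short intervals, patch the local
solutions, and use further estimates comparing two driving paths.

Several of our ingredients are borrowed. The weights $\eps^k$ amount to a
dilation of $g$, which is used for boundedness in \cite[Lemma 17]{LY}.
Discounting in time is due to Bielecki \cite{Bielecki}, and appears for rough
equations in \cite{BaG,CGZ,ABZ}. The Taylor expansion in Lemma \ref{gain}
follows the pattern of Hairer's composition theorem
\cite[Theorem 4.16]{Hairer}. Dividing $f$ and treating a rescaled difference
of iterations as an extra coordinate comes from Lyons' original proof
\cite{Lyons,LCL}. Boedihardjo \cite{Boe} proved the factorial decay of the
signature without the neo-classical inequality, by a different method. Wei,
Hu, Lv and Yuan \cite{WHLY} recently gave an abstract principle, with
applications to stochastic equations, that turns local linear estimates into
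a fractional factorial rate. Our second step is of that kind, and we claim no
novelty for the principle.

\subparagraph{Conclusion}

What we add is a choice of norm in which a single estimate yields the whole
theorem. We need no iterated integrals above level $p$, no neo-classical
inequality, no patching of solutions, and no composition estimate for two
different driving paths. From \cite{LY,LY14} we take only the definitions.

\section{Definitions and Basic Estimates}

The setting is that of \cite[Section 2]{LY}. Fix Banach spaces $\U$ and $\V$
and a number $p\geq1$. Let $N$ be the integer part of $p$, and let
$p<\gamma\leq N+1$. Let $\A=\A_0\oplus\dots\oplus\A_N$ be a graded Banach
algebra with $\A_0=\mathbb{R}$, $\A_1=\V$, projections $\pi_k$ and norm
$\sum_k\|\pi_k(\cdot)\|$. Let $\G$ be a closed group in $\A$, with dense
linear span, on which $\pi_0=1$. For $a\in\G$ put
$|a|:=\sum_{k\geq1}\|\pi_ka\|^{1/k}$.

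A \emph{polynomial} with values in a Banach space $\W$ is an element $P$ of
$L(\A,\W)$. It is determined by its values on $\G$. Its homogeneous part of
degree $k$ is $P\pi_k$, and $\|P\|_k:=\|P\pi_k\|$. We identify $P\pi_0$ with
the constant $P(1)$, and write
\[
\bar P:=P-P(1),\qquad \tau_aP:=P(a\,\cdot),\qquad
|P|_r:=\sum_{k=0}^Nr^k\|P\|_k\quad(r>0).
\]
The translation $\tau_a$ does not increase the degree. If $|a|\leq r$, then
$\|\pi_ka\|\leq r^k$, so
\begin{equation}
\|P(a)\|\leq|P|_r,\qquad |\tau_aP|_r\leq(N+1)|P|_r .  \label{translate}
\end{equation}

The integral of \cite{LY} is built from two operations on polynomials. We
write $c$ for a structural constant that bounds both.

\begin{description}
\item[Products.] Let $B$ be a bounded $l$-linear map, $l\leq N$, and let
$P_1,\dots,P_l$ be homogeneous polynomials whose degrees add up to $k\leq N$.
Then the function $a\mapsto B(P_1(a),\dots,P_l(a))$ on $\G$ is a homogeneous
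polynomial of degree $k$, with norm at most $c\|B\|\prod_i\|P_i\|$.

\item[Primitives.] A linear map $J$ sends $L(\V,\U)$-valued polynomials of
degree less than $N$ to $\U$-valued polynomials. It raises each degree by
one, and
\begin{equation}
|JQ|_r\leq c\,r|Q|_r,\qquad \tau_aJQ=(JQ)(a)+J\tau_aQ .  \label{J}
\end{equation}
\end{description}

In \cite{LY} the products are given by the maps
$\sigma_1\ast\dots\ast\sigma_l$, and
$JQ=Q(1)\pi_1+(Q\otimes\pi_1)\mathcal{I}'$. Indeed, applying $Q\otimes\pi_1$
to the identity that defines $\mathcal{I}'$ in \cite[Definition 10]{LY} gives,
for $a,b\in\G$,
\[
(Q\otimes\pi_1)\mathcal{I}'(ab)=(Q\otimes\pi_1)\mathcal{I}'(a)
+(\tau_aQ\otimes\pi_1)\mathcal{I}'(b)+(Q(a)-Q(1))\pi_1b ,
\]
and adding $Q(1)\pi_1(ab)$ gives the identity in (\ref{J}). The formulas of
\cite{LY} presuppose that these contractions are bounded, as they are for
projective tensor norms and in finite dimension. For the nilpotent Lie group,
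products are shuffles and $JQ(v\otimes w)=Q(v)w$. For the Butcher group,
products are unions of forests and $J$ attaches a forest to a new root.

The notation $A\lesssim A'$ means $A\leq CA'$ with $C$ depending \emph{only}
on $p$, $\gamma$ and $c$.

Let $n\geq0$ be an integer and $\alpha\in(n,n+1]$. A function $F$ on an open
convex set is $\Lip(\alpha)$ if $F,DF,\dots,D^nF$ are bounded and $D^nF$ is
$(\alpha-n)$-H\"{o}lder, and $\|F\|_{\Lip(\alpha)}$ is the largest of these
bounds. This is equivalent to Stein's definition used in \cite{LY}. If $q$ is
the Taylor polynomial of $F$ of degree $n$ at $y_0$, then
\begin{equation}
\|D^l(F-q)(y)\|\leq\|F\|_{\Lip(\alpha)}\|y-y_0\|^{\alpha-l},\qquad
l=0,\dots,n.  \label{taylor}
\end{equation}

\begin{definition}[Composition]
For a bounded $l$-linear map $B$ and a function $F$ of class $C^{N-1}$ near
$P(1)$, put
\[
B\langle P_1,\dots,P_l\rangle:=\sum_{k_1+\dots+k_l<N}
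B(P_1\pi_{k_1},\dots,P_l\pi_{k_l}),\qquad
F\langle P\rangle:=\sum_{l=0}^{N-1}\frac{1}{l!}
D^lF(P(1))\langle\bar P,\dots,\bar P\rangle .
\]
\end{definition}

The bound on products gives
\begin{equation}
|B\langle P_1,\dots,P_l\rangle|_r\lesssim\|B\|\,|P_1|_r\cdots|P_l|_r .
\label{product}
\end{equation}
Clearly $F\langle P\rangle$ is linear in $F$, and
$(F\circ A)\langle P\rangle=F\langle AP\rangle$ for continuous affine $A$. If
$F(y)=B(y,\dots,y)$ with $B$ symmetric and $l<N$, the binomial formula gives
$F\langle P\rangle=B\langle P,\dots,P\rangle$.

A \emph{control} is a continuous superadditive function $\omega(s,t)\geq0$ of
$0\leq s\leq t\leq T$ that vanishes for $s=t$. Any interval $[s,t]$ can be
cut into $m$ pieces with $\omega\leq\omega(s,t)/m$ on each: cut where
$\omega(s,\cdot)$ reaches the multiples of $\omega(s,t)/m$. We fix a
continuous path $g:[0,T]\to\G$ \emph{controlled by} $\omega$, which means that
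$g_{s,t}:=g_s^{-1}g_t$ satisfies $|g_{s,t}|^p\leq\omega(s,t)$. We put
$x:=\pi_1g$ and $\tau_{s,t}:=\tau_{g_{s,t}}$.

A \emph{cocyclic one-form} is a continuous map $\beta:\G\to L(\A,\W)$ with
\begin{equation}
\beta(a,b)+\beta(ab,b')=\beta(a,bb'),\qquad a,b,b'\in\G .  \label{cocycle}
\end{equation}
For fixed $a_0\in\G$, the map $\beta\mapsto P=\beta(a_0,\cdot)$ is a bijection
onto the polynomials without constant term, with inverse
$\beta(a,b)=P(a_0^{-1}ab)-P(a_0^{-1}a)$. From now on, \emph{one-form} means a
family $(\beta_t)$ of cocyclic one-forms indexed by time. It is specified by
the polynomials $\beta_t(g_t,\cdot)$. It is \emph{integrable} if the Riemann
sums $\sum_j\beta_{t_j}(g_{t_j},g_{t_j,t_{j+1}})$ converge as the mesh tends
to zero, and the limit is written $\int\beta(g)dg$. Its \emph{operator norm}
is
\[
\|\beta\|_\gamma:=\sup_t\|\beta_t(g_t,\cdot)\|+\max_{1\leq k\leq N}
\sup_{s\leq t}\frac{\|(\beta_t-\beta_s)(g_t,\cdot)\|_k}
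{\omega(s,t)^{(\gamma-k)/p}} .
\]

\begin{definition}[Dominated Path, Integral]
A dominated path is a path $y=y_0+\int_0^\cdot\beta(g)dg$ together with its
one-form $\beta$, where $\sup_t\|\beta_t(g_t,\cdot)\|<\infty$ and, for some
control $\tilde\omega$ and some $\theta>1$,
\[
\|(\beta_t-\beta_s)(g_t,\cdot)\|_k\leq\tilde\omega(s,t)^{\theta-k/p},\qquad
s\leq t,\quad k=1,\dots,N.
\]
We associate with it the polynomials $Y_t:=y_t+\beta_t(g_t,\cdot)$. For $F$
with values in $L(\V,\U)$, the integral $\int F(y)dx$ is
$\int\hat\beta(g)dg$, where
\begin{equation}
\hat\beta_t(g_t,\cdot):=JF\langle Y_t\rangle .  \label{hat}
\end{equation}
\end{definition}

This is the integral of \cite[Definitions 12 and 13]{LY}. The terms of degree
$N$ retained there in the expansion of $F$ are not seen by $\mathcal{I}'$.

\begin{definition}[Solution, Picard Iterations]
Let $f:\U\to L(\V,\U)$ be $\Lip(\gamma)$ and $\xi\in\U$. For a dominated path
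$y=\xi+\int_0^\cdot\beta(g)dg$, let $\Phi\beta$ be the one-form of
$\int f(y)dx$. We call $y$ a solution of (\ref{rde}) if $\Phi\beta=\beta$. The
Picard iterations are $y^n:=\xi+\int_0^\cdot\beta^n(g)dg$, where $\beta^0:=0$
and $\beta^{n+1}:=\Phi\beta^n$.
\end{definition}

Thus a solution is a fixed point at the level of one-forms, as in the
paragraph following \cite[Definition 14]{LY}. Equality of the paths alone
would not give uniqueness: if $g$ is a pure area path, the constant path with
$\beta=0$ satisfies $y=\xi+\int f(y)dx$ for every $f$.

We now introduce the norm used in the proof.

\begin{definition}[Weighted Norm]
For $\eps\in(0,1]$ and $S\in[0,T]$, let $[\beta]_{\eps,S}$ be the least
$M\in[0,\infty]$ such that
\[
|\beta_t(g_t,\cdot)|_\eps\leq M,\qquad
|(\beta_t-\beta_s)(g_t,\cdot)|_r\leq M(r/\eps)^\gamma
\]
for all $s\leq t\leq S$ and all $r>0$ with $r^p\geq\omega(s,t)$. Put
$[\beta]_\eps:=[\beta]_{\eps,T}$.
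\end{definition}

The polynomials here have no constant term, and $N<\gamma$. Comparing degree
by degree, we get
\begin{equation}
\|\beta\|_\gamma\leq2\eps^{-\gamma}[\beta]_\eps,\qquad
[\beta]_\eps\leq N\eps\|\beta\|_\gamma .  \label{equiv}
\end{equation}

We use the sewing lemma \cite{Young,Gub04,FdlP} in the following form. Suppose
that $\theta>1$ and
$\|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}\|\leq K\omega(s,t)^\theta$ for all
$s\leq u\leq t$. Then the Riemann sums of $\Xi$ over $[s,t]$ converge, and the
limit is additive and lies within $C_\theta K\omega(s,t)^\theta$ of
$\Xi_{s,t}$. (From a partition with $n+1$ intervals one can delete a point at
a cost of at most $K(2\omega(s,t)/n)^\theta$. Summing over $n$ gives the
bound for every Riemann sum, and applying that bound inside each interval of
a fine partition shows that the sums are Cauchy.)

\begin{lemma}
\label{sew}
Suppose $M:=[\beta]_{\eps,S}<\infty$. Then $\beta$ is integrable on $[0,S]$,
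and $y=y_0+\int_0^\cdot\beta(g)dg$ is a dominated path there. For
$s\leq t\leq S$,
\begin{align}
\|y_t-y_s-\beta_s(g_s,g_{s,t})\|&\lesssim
M\eps^{-\gamma}\omega(s,t)^{\gamma/p},  \label{rem}\\
|Y_t-\tau_{s,t}Y_s|_r&\lesssim M(r/\eps)^\gamma
&&\text{if }r^p\geq\omega(s,t),  \label{slow}\\
\|y_t-y_s\|&\lesssim M&&\text{if }\eps^p\geq\omega(s,t).  \label{incr}
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi_{s,t}:=\beta_s(g_s,g_{s,t})$. By (\ref{cocycle}),
$\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=(\beta_u-\beta_s)(g_u,g_{u,t})$. By
(\ref{translate}), this has norm at most
$M\eps^{-\gamma}\omega(s,t)^{\gamma/p}$. Sewing gives integrability and
(\ref{rem}), and $y$ is dominated with $\theta=\gamma/p$ and $\tilde\omega$ a
multiple of $\omega$. Using (\ref{cocycle}) again,
\[
Y_t-\tau_{s,t}Y_s=(y_t-y_s-\Xi_{s,t})+(\beta_t-\beta_s)(g_t,\cdot),
\]
which gives (\ref{slow}). Finally, $\|\Xi_{s,t}\|\leq M$ when
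$\omega(s,t)\leq\eps^p$, so (\ref{rem}) implies (\ref{incr}).
\end{proof}

The next lemma is the estimate on which the proof rests.

\begin{lemma}[Gain of $\eps$]
\label{gain}
Let $O$ be an open convex subset of a Banach space, and let $F:O\to L(\V,\U)$
be $\Lip(\gamma-1)$. Suppose that $[\beta]_{\eps,S}\leq3$ and that
$y=y_0+\int_0^\cdot\beta(g)dg$ stays in $O$ on $[0,S]$. Then the one-form
(\ref{hat}) satisfies
\[
[\hat\beta]_{\eps,S}\lesssim\eps\|F\|_{\Lip(\gamma-1)} .
\]
\end{lemma}

\begin{proof}
Assume $\|F\|_{\Lip(\gamma-1)}=1$ and put $Q_t:=F\langle Y_t\rangle$. By
(\ref{product}) we have $|Q_t|_\eps\lesssim1$, so $|JQ_t|_\eps\lesssim\eps$.
This is the first of the two required bounds.

Fix $s\leq t\leq S$ and $r>0$ with $r^p\geq\omega(s,t)$. Write
$\tau:=\tau_{s,t}$ and $\rho:=r/\eps$. By (\ref{cocycle}),
$\hat\beta_s(g_t,\cdot)$ is the non-constant part of $\tau JQ_s$. Hence, by
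(\ref{J}),
\[
|(\hat\beta_t-\hat\beta_s)(g_t,\cdot)|_r=|J(Q_t-\tau Q_s)|_r
\lesssim\eps\rho\,|Q_t-\tau Q_s|_r ,
\]
and it suffices to show that
\begin{equation}
|Q_t-\tau Q_s|_r\lesssim\rho^{\gamma-1}.  \label{goal}
\end{equation}
If $\rho\geq1$, this follows from (\ref{translate}), because $Q_s$ and $Q_t$
have degree less than $N$ and so $|Q_s|_r+|Q_t|_r\lesssim\rho^{N-1}$.

Let $\rho<1$. After a translation of $O$ we may assume $y_s=0$. Then the
homogeneous parts $P_k:=Y_s\pi_k$ satisfy $P_0=0$ and $|P_k|_r\leq3\rho^k$. So
(\ref{translate}) and (\ref{slow}) give
\[
|\tau P_k|_r\lesssim\rho^k,\qquad|\tau Y_s|_r\lesssim\rho,\qquad
|Y_t-\tau Y_s|_r\lesssim\rho^\gamma,\qquad
\|y_t\|+|\bar Y_t|_r=|Y_t|_r\lesssim\rho .
\]
Let $q(y)=\sum_{l<N}B_l(y,\dots,y)$, with $B_l:=D^lF(0)/l!$, be the Taylor
polynomial of $F$ at $0$. Then $Q_s=q\langle Y_s\rangle$, and
\[
Q_t-\tau Q_s=(F-q)\langle Y_t\rangle
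+\big(q\langle Y_t\rangle-q\langle\tau Y_s\rangle\big)
+\big(q\langle\tau Y_s\rangle-\tau(q\langle Y_s\rangle)\big).
\]
We estimate the three terms in the norm $|\cdot|_r$. By (\ref{taylor}) and
(\ref{product}), the first is
$\lesssim\sum_{l<N}\|y_t\|^{\gamma-1-l}|\bar Y_t|_r^l\lesssim\rho^{\gamma-1}$.
By multilinearity and (\ref{product}), the second is
$\lesssim|Y_t-\tau Y_s|_r\lesssim\rho^\gamma$. The third is the sum, over
$1\leq l<N$ and $k_1,\dots,k_l$, of
\[
B_l\langle\tau P_{k_1},\dots,\tau P_{k_l}\rangle
-\tau\big(B_l\langle P_{k_1},\dots,P_{k_l}\rangle\big).
\]
When $k_1+\dots+k_l<N$, nothing is truncated. Both polynomials are then the
function $b\mapsto B_l(P_{k_1}(g_{s,t}b),\dots,P_{k_l}(g_{s,t}b))$ on $\G$, and
they cancel. When $k_1+\dots+k_l\geq N$, the second polynomial is zero and the
first is $\lesssim\rho^N$ by (\ref{product}). Since $N\geq\gamma-1$, this
proves (\ref{goal}).
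\end{proof}

\section{Existence, Uniqueness, Continuity and the Rate of Convergence}

For a stochastic differential equation, Schwartz \cite{Schwartz} iterates an
inequality of the form $e_{n+1}(t)\leq K\int_0^te_n(u)du$, where $e_n$ is the
mean square distance between consecutive Picard iterations. Lemma \ref{gain}
yields a discrete substitute, (\ref{volterra}) below, in which $\eps$ takes
the place of $du$.

Given $\eps\in(0,1]$, let $m$ be the least positive integer with
$m\geq\eps^{-p}\omega(0,T)$. Choose $0=t_0\leq\dots\leq t_m=T$ with
$\omega(t_{j-1},t_j)\leq\eps^p$. For $\U$-valued one-forms, put
\[
\B_\eps:=\{\beta:[\beta]_\eps\leq1\},\qquad
\tn{\beta}_\eps:=\max_{1\leq j\leq m}2^{-j}[\beta]_{\eps,t_j}.
\]
We have $\tn{\beta}_\eps\leq[\beta]_\eps\leq2^m\tn{\beta}_\eps$. The set
$\B_\eps$ is complete for $\tn{\cdot}_\eps$: along a Cauchy sequence the
polynomials $\beta_t(g_t,\cdot)$ converge, and the inequalities defining
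$[\,\cdot\,]_\eps$ pass to the limit.

\begin{lemma}[Contraction]
\label{contraction}
There is a constant $L=L(p,\gamma,\|f\|_{\Lip(\gamma)})\geq1$ such that, for
all $\eps\in(0,1]$ and $\beta,\tilde\beta\in\B_\eps$,
\[
[\Phi\beta]_\eps\leq L\eps,\qquad
\tn{\Phi\tilde\beta-\Phi\beta}_\eps\leq L\eps\,\tn{\tilde\beta-\beta}_\eps .
\]
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{gain} with $F=f$. Since
$\sum_{i\leq j}2^i<2^{j+1}$, the second follows from
\begin{equation}
[\Phi\tilde\beta-\Phi\beta]_{\eps,t_j}\lesssim\eps\|f\|_{\Lip(\gamma)}
\sum_{i=1}^j[\tilde\beta-\beta]_{\eps,t_i},\qquad j=1,\dots,m .
\label{volterra}
\end{equation}
To prove this, let $\delta$ be any number larger than the sum on the right.
Let $y$ and $\tilde y$ be the paths starting at $\xi$ with one-forms $\beta$
and $\tilde\beta$, and put $z:=(\tilde y-y)/\delta$. Apply (\ref{incr}) to
$\tilde\beta-\beta$ on each $[t_{i-1},t_i]$ and add. This shows that
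$\|z\|<c_0$ on $[0,t_j]$, for a constant $c_0\lesssim1$. Give $\U^3$ the sum
norm. On $[0,t_j]$ the path $(y,\tilde y,z)$ then stays in
$O:=\U\times\U\times\{\|w\|<c_0\}$, and its one-form has
$[\,\cdot\,]_{\eps,t_j}\leq3$. Define
\[
F(v,\tilde v,w):=\int_0^1Df\big((1-\lambda)v+\lambda\tilde v\big)w\,d\lambda .
\]
As $Df$ is $\Lip(\gamma-1)$ and $w$ is bounded on $O$, the Leibniz rule gives
$\|F\|_{\Lip(\gamma-1)}\lesssim\|f\|_{\Lip(\gamma)}$ on $O$. Composing $F$ with
the linear map $(v,\tilde v)\mapsto(v,\tilde v,(\tilde v-v)/\delta)$ gives
$(f(\tilde v)-f(v))/\delta$. Therefore the one-form of
$\int F(y,\tilde y,z)dx$ is $(\Phi\tilde\beta-\Phi\beta)/\delta$. By Lemma
\ref{gain}, the left side of (\ref{volterra}) is
$\lesssim\eps\|f\|_{\Lip(\gamma)}\delta$. Now let $\delta$ decrease to the sum.
\end{proof}

Recall that $g^i\to g$ in the \emph{$p$-variation metric} if, for
$k=1,\dots,N$, the sums $\sum_{[s,t]\in D}\|\pi_k(g^i_{s,t}-g_{s,t})\|^{p/k}$
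tend to zero uniformly over the partitions $D$ of $[0,T]$. We write
$a!:=\Gamma(a+1)$ for real $a\geq0$.

\begin{theorem}[Lyons and Yang]
Let $p\geq1$ have integer part $N$, and let $p<\gamma\leq N+1$. Let
$g:[0,T]\to\G$ be a continuous path controlled by $\omega$, let
$f:\U\to L(\V,\U)$ be $\Lip(\gamma)$, and let $\xi\in\U$. Then equation
(\ref{rde}) has exactly one solution $y$, and the Picard iterations $y^n$ tend
to $y$ uniformly on $[0,T]$. Their one-forms $\beta^n$ are integrable, and for
some $C=C(p,\gamma,\|f\|_{\Lip(\gamma)},\omega(0,T))$,
\begin{equation}
\|\beta^{n+1}-\beta^n\|_\gamma\leq
\frac{C^{\,n-N}}{\big(\frac{n-N}{p}\big)!},\qquad n\geq N+1 .  \label{rate}
\end{equation}
If $g^i\to g$ in the $p$-variation metric, then the solutions driven by $g^i$
converge to $y$ in $p$-variation norm.
\end{theorem}

We make two remarks before the proof.

\begin{enumerate}
\item As in \cite{LY}, the group is regarded as fixed, so $L$ and $C$ may
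depend on the structural constant $c$.

\item The proof also shows that
$\sup_n\|\beta^n\|_\gamma\leq2(2L)^\gamma$, a bound that does not involve
$\omega(0,T)$.
\end{enumerate}

\begin{proof}
\emph{Existence.} Let $\eps\leq\eps_0:=1/(2L)$. By Lemma \ref{contraction},
$\Phi$ is a contraction of the complete space $\B_\eps$, which contains
$\beta^0=0$. So the $\beta^n$ lie in $\B_\eps$ and converge to the only fixed
point $\beta$ in $\B_\eps$. By Lemma \ref{sew} these one-forms are integrable,
and $y:=\xi+\int_0^\cdot\beta(g)dg$ is a solution. By (\ref{incr}),
$\sup_t\|y^n_t-y_t\|\lesssim m[\beta^n-\beta]_\eps\to0$.

\emph{Uniqueness.} Let $\tilde\beta$ be the one-form of any solution,
dominated with control $\tilde\omega$ and exponent $\theta>1$. Replace
$\omega$ by $\omega+\tilde\omega$ and $\gamma$ by $\min(\gamma,p\theta)$. The
hypotheses still hold, $\Phi$ is unchanged, and now both $\|\beta\|_\gamma$
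and $\|\tilde\beta\|_\gamma$ are finite. By (\ref{equiv}), both fixed points
lie in $\B_\eps$ for all small $\eps$. Hence they are equal.

\emph{Rate.} For every $\eps\leq\eps_0$, Lemma \ref{contraction} and
(\ref{equiv}) give
\[
\|\beta^{n+1}-\beta^n\|_\gamma
\leq2^{m+1}\eps^{-\gamma}\,\tn{\beta^{n+1}-\beta^n}_\eps
\leq2^{m+1}\eps^{-\gamma}(L\eps)^{n+1}.
\]
Take $\eps=\eps_0n^{-1/p}$, so that $m\leq(2L)^p\omega(0,T)\,n+1$. Since
$\gamma\leq N+1$, we obtain
\[
\|\beta^{n+1}-\beta^n\|_\gamma\leq C_1^n\,n^{-(n-N)/p},
\]
where $C_1\geq1$ depends only on $p$, $\gamma$, $L$ and an upper bound for
$\omega(0,T)$. By the log-convexity of $\Gamma$, we have
$a!\leq(n!)^{a/n}\leq n^a$ for $0\leq a\leq n$. Also $n\leq(N+1)(n-N)$ for
$n\geq N+1$. So (\ref{rate}) holds with $C=C_1^{N+1}$.

\emph{Continuity.} The $p$-variations of the $g^i$ are bounded, so we can
choose controls $\omega_i\geq\omega$ for $g^i$ with
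$\Omega:=\sup_i\omega_i(0,T)<\infty$.\footnote{The $p$th power of the
$p$-variation of a continuous path in a metric space is a control when it is
finite \cite[Proposition 5.8]{FV}. This applies here because
$|a|_*:=\max_{k\geq1}(k!\|\pi_ka\|)^{1/k}$ is subadditive on $\G$, so that
$|a^{-1}b|_*+|b^{-1}a|_*$ is a metric comparable with $|a^{-1}b|$.} Let
$\beta^{n,i}$ and $y^{n,i}$ be the iterations for $g^i$, and let $n=\infty$
denote the solution. Write
\[
P^{n,i}_t:=\beta^{n,i}_t(g^i_t,\cdot),\qquad P^n_t:=\beta^n_t(g_t,\cdot).
\]
All these one-forms satisfy $[\,\cdot\,]_{\eps_0}\leq1$, relative to their own
path and control. We claim that, for each $n\leq\infty$, as $i\to\infty$,
\begin{equation}
\sup_t\|P^{n,i}_t-P^n_t\|\to0\quad\Longrightarrow\quad
\|y^{n,i}-y^n\|_{p\text{-var}}\to0 .  \label{claim}
\end{equation}
Indeed, put
\[
\Delta^i_{s,t}:=P^{n,i}_s(g^i_{s,t})-P^n_s(g_{s,t})
=(P^{n,i}_s-P^n_s)(g_{s,t})+P^{n,i}_s(g^i_{s,t}-g_{s,t}).
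\]
These polynomials are uniformly bounded and have no constant term, so
$\eta_i:=\sup_D(\sum_{[s,t]\in D}\|\Delta^i_{s,t}\|^p)^{1/p}\to0$. Given a
partition $D$ and an integer $\ell$, cut each $[s,t]\in D$ into $\ell$ pieces
with $\omega_i\leq\omega_i(s,t)/\ell$ on each. By (\ref{rem}), the increment
of $y^{n,i}-y^n$ over $[s,t]$ is the sum of $\Delta^i$ over these pieces, up
to an error $\lesssim\eps_0^{-\gamma}\ell^{1-\gamma/p}\omega_i(s,t)^{\gamma/p}$.
Minkowski's inequality gives
\[
\|y^{n,i}-y^n\|_{p\text{-var}}\lesssim\ell\,\eta_i
+\eps_0^{-\gamma}\ell^{1-\gamma/p}\Omega^{\gamma/p}.
\]
Letting $i\to\infty$ and then $\ell\to\infty$ proves (\ref{claim}).

The hypothesis of (\ref{claim}) is trivial for $n=0$. Suppose it holds for
some finite $n$. Then $y^{n,i}+P^{n,i}\to y^n+P^n$ uniformly. The map
$P\mapsto Jf\langle P\rangle$ is uniformly continuous on bounded sets, so the
hypothesis holds for $n+1$. Thus it holds for every finite $n$. Since
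(\ref{rate}) is uniform in $i$, it holds for $n=\infty$ as well, and
(\ref{claim}) gives the convergence of the solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} L.~Agabiti, A.~Bonicelli and L.~Zambotti. Remainders of
generalised Taylor expansions and a priori bounds for rough differential
equations. arXiv:2607.18635, 2026.

\bibitem{BaG} I.~Bailleul and M.~Gubinelli. Unbounded rough drivers.
arXiv:1501.02074, 2015.

\bibitem{Bielecki} A.~Bielecki. Une remarque sur la m\'{e}thode de
Banach--Cacciopoli--Tikhonov dans la th\'{e}orie des \'{e}quations
diff\'{e}rentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III},
4:261--264, 1956.

\bibitem{Boe} H.~Boedihardjo. Factorial decay of iterated rough integrals.
arXiv:1609.05368, 2016.

\bibitem{BG} H.~Boedihardjo and X.~Geng. Lipschitz-stability of controlled
rough paths and rough differential equations. arXiv:2009.13084, 2020.

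\bibitem{CGZ} F.~Caravenna, M.~Gubinelli and L.~Zambotti. \emph{Ten lectures
on rough paths}. Lecture notes.

\bibitem{FdlP} D.~Feyel and A.~de~La~Pradelle. Curvilinear integrals along
enriched paths. \emph{Electron. J. Probab.}, 11:860--892, 2006.

\bibitem{FH} P.~K. Friz and M.~Hairer. \emph{A Course on Rough Paths}.
Springer, second edition, 2020.

\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic
Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{Gub04} M.~Gubinelli. Controlling rough paths. \emph{J. Funct.
Anal.}, 216:86--140, 2004.

\bibitem{Gub10} M.~Gubinelli. Ramification of rough paths. \emph{J.
Differential Equations}, 248:693--721, 2010.

\bibitem{Hairer} M.~Hairer. A theory of regularity structures. \emph{Invent.
Math.}, 198:269--504, 2014.

\bibitem{Lyons} T.~J. Lyons. Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

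\bibitem{LCL} T.~J. Lyons, M.~Caruana and T.~L\'{e}vy. \emph{Differential
Equations Driven by Rough Paths}. Lecture Notes in Mathematics 1908.
Springer, 2007.

\bibitem{LY14} T.~J. Lyons and D.~Yang. Integration of time-varying cocyclic
one-forms against rough paths. arXiv:1408.2785, 2014.

\bibitem{LY} T.~J. Lyons and D.~Yang. The theory of rough paths via one-forms
and the extension of an argument of Schwartz to rough differential equations.
arXiv:1503.06175, 2015.

\bibitem{Schwartz} L.~Schwartz. La convergence de la s\'{e}rie de Picard pour
les EDS. In \emph{S\'{e}minaire de Probabilit\'{e}s XXIII}, pages 343--354.
Springer, 1989.

\bibitem{WHLY} J.~Wei, J.~Hu, G.~Lv and C.~Yuan. An abstract Picard principle
with fractional-factorial convergence and applications to stochastic
equations. arXiv:2612.04230, 2026.

\bibitem{Young} L.~C. Young. An inequality of the H\"{o}lder type, connected
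with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
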